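\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{url}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lo}{\mathring{L}}
\newcommand{\JF}{\mathcal{F}}
\newcommand{\W}{\overline{\mathcal{W}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rho}{\mathsf{P}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\scal}{\operatorname{scal}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\st}{\stackrel{\text{def}}{=}}

\title[The extrinsic Paneitz operator]{A short proof of the formula for the extrinsic Paneitz operator of a hypersurface}
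\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The extrinsic Paneitz operator ${\bf P}_4$ and the extrinsic $Q$-curvature ${\bf Q}_4$ of a hypersurface $M^n$, $n \ge 4$, in an arbitrary Riemannian manifold were determined by Blitz, Gover and Waldron and by Juhl. We give a short proof of Juhl's formula, including all of its coefficients. In the geodesic compactification of the singular Yamabe metric, the Riccati equation and the contracted Bianchi identity combine into one scalar identity on a collar of $M$, and ${\bf Q}_4$ is found by differentiating this identity once. The return to the given metric needs only the transformation laws of the Weyl and Cotton tensors. For $n=3$, the same calculation yields the singular Yamabe obstruction.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and formulation of the main results}\label{results}

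On a Riemannian manifold $(M,h)$ of dimension $n \ge 3$, the Paneitz operator \cite{P} and Branson's fourth-order $Q$-curvature \cite{B} are
$$
   P_4 = \Delta^2 - \delta((n-2)\J h - 4\Rho) d + \left(\tfrac{n}{2}-2\right) Q_4, \qquad
   Q_4 = \tfrac{n}{2} \J^2 - 2|\Rho|^2 - \Delta(\J).
$$
We write $\delta$ for the divergence, $\Delta = \delta d$ for the non-positive Laplacian, $\Rho$ for the Schouten tensor and $\J$ for its trace, so that $\Ric = (n-2)\Rho + \J h$.

Both objects can be read off from the expansions of eigenfunctions of a Poincar\'e-Einstein metric \cite{GZ}. If $M$ is a hypersurface in a Riemannian manifold $(X^{n+1},g)$ and $h$ is the induced metric, one may use the singular Yamabe metric conformal to $g$ instead. This gives the extrinsic Paneitz operator ${\bf P}_4$ and the extrinsic $Q$-curvature ${\bf Q}_4$ \cite{GW1,GW2,JO1,CMY}. Their definition is recalled in Section \ref{gauge}.

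Our notation follows \cite{J}. A bar marks the connection and the curvature of $g$, the index $0$ stands for a unit normal of $M$, and $i,j,k$ are tangential indices. The second fundamental form is $L = \lo + Hh$, where $\lo$ is trace-free. The Weyl tensor $\overline{W}$ of $g$ defines the trace-free symmetric tensor $\W_{ij} = \overline{W}_{0ij0}$. Contractions and unbarred differential operators on $M$ refer to $h$. Our aim is a short proof of the following result.

\begin{thm}[{Juhl \cite[Theorem 1]{J}}]\label{main} For $n \ge 4$ and every metric $g$,
\begin{align*}
   {\bf P}_4 & = \Delta^2 - \delta((n-2)\J h - 4 \Rho) d \\
   & \quad + \delta \left( 4 \tfrac{3n-5}{n-2} \lo^2 + \tfrac{n^2-12n+16}{2(n-1)(n-2)} |\lo|^2 h
   + \tfrac{4(n-1)}{n-2} \W \right) d + \left(\tfrac{n}{2}-2\right) {\bf Q}_4
\end{align*}
and
\begin{align*}
   {\bf Q}_4 & = Q_4 + \tfrac{2(n-1)}{(n-3)(n-2)} \delta \delta (\W + \lo^2)
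   + \tfrac{4}{n-3} \delta (\lo \delta(\lo)) + \tfrac{3n-4}{2(n-1)(n-2)} \Delta (|\lo|^2) \\
   & \quad + 2 \lo^{ij} \bar{\nabla}_0(\bar{\Rho})_{ij}
   - \tfrac{4}{n-3} \lo^{ij} \bar{\nabla}_0 (\overline{W})_{0ij0} + 2 (\lo,\Hess(H)) \\
   & \quad + \tfrac{2 (n-1)^2}{(n-3)(n-2)^2} |\W|^2 - \tfrac{2(n-4)(n-1)}{(n-3)(n-2)} (\Rho,\W) \\
   & \quad + \tfrac{4 (3n-5)(n-1)}{(n-3)(n-2)^2} (\lo^2,\W) - \tfrac{2(n-1)^2}{(n-3)(n-2)} H (\lo,\W) \\
   & \quad - \tfrac{2(n^2-9n+12)}{(n-3)(n-2)} (\lo^2,\Rho)
   - \tfrac{n^3-5n^2+18n-20}{2(n-3)(n-2)(n-1)} \J |\lo|^2 + 2 H(\lo,\Rho) - 2 |\lo|^2 \bar{\Rho}_{00} \\
   & \quad - 3 H^2 |\lo|^2 - \tfrac{2(n-3)}{n-2} H \tr(\lo^3) + \tfrac{2(5n^2-14n+9)}{(n-3)(n-2)^2} \tr(\lo^4) \\
   & \quad - \tfrac{15n^4-49n^3+36n^2+24n-32}{8(n-3)(n-2)^2(n-1)^2} |\lo|^4.
\end{align*}
\end{thm}

The proof produces these formulas in a more compact form. Let
\begin{equation}\label{F-def}
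   \kappa \st \tfrac{1}{2(n-1)} |\lo|^2 \quad \mbox{and} \quad \JF \st \tfrac{1}{n-2} (\lo^2 + \W - \kappa h).
\end{equation}
Then $\JF$ is the Fialkow tensor, and $\tr(\JF) = \kappa$. We collect the normal derivatives in the two scalars
\begin{align*}
   \Omega & \st \lo^{ij} \bar{\nabla}_0(\overline{W})_{0ij0} + 2H(\lo,\W), \\
   \Theta & \st (\lo, \bar{\nabla}_0(\bar{\Rho}) + \Hess(H)) + H (\lo, \Rho - (n-3)\JF)
   - |\lo|^2 \left(\bar{\Rho}_{00} + 2\kappa + \tfrac{3}{2} H^2\right),
\end{align*}
and we set
\begin{align*}
   \RR & \st (n-1) (\delta\delta(\JF) + \Delta(\kappa)) + 2 \delta(\lo \delta(\lo)) - 2\Omega
   + (n-1)^2 |\JF|^2 - (n-1)(n-4) (\Rho,\JF) \\
   & \quad + 4 (\lo^2, \Rho + (n-1)\JF) - (n+3) \J \kappa - (7n-9) \kappa^2.
\end{align*}

\begin{thm}\label{compact} For $n \ge 4$ and every metric $g$,
\begin{align}
   {\bf P}_4 & = P_4 + \delta \left(8 \lo^2 + 4(n-1) \JF + (n-6) \kappa h\right) d
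   + \left(\tfrac{n}{2}-2\right) ({\bf Q}_4 - Q_4), \label{P-compact} \\
   {\bf Q}_4 & = Q_4 + \Delta(\kappa) - n \J \kappa + \tfrac{n}{2} \kappa^2 + 2 \Theta + \tfrac{2}{n-3} \RR. \label{Q-compact}
\end{align}
\end{thm}

Theorem \ref{main} follows by substituting \eqref{F-def}.

We know of two earlier derivations. Blitz, Gover and Waldron \cite{BGW} use tractor calculus and computer algebra. They treat a more general operator, acting on tractors, and write the scalar case in other terms. Juhl's proof \cite[Sections 4--8]{J} is by hand and is the closest to ours. Like Chang, McKeown and Yang \cite{CMY} in orders two and three, he passes to the geodesic compactification $e^{2\omega} g$ of the singular Yamabe metric. There the problem reduces to finding the second normal derivative $\bar{\J}''$. We start with the same reduction: Proposition \ref{reduction} is \cite[Theorem 4.6]{J}, and we reprove it. Most of the work in \cite{J} comes after that point, and we replace it by three short arguments.

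\begin{itemize}
\item In \cite[Section 5]{J}, $\bar{\J}''$ is obtained from the fourth volume coefficient of a general metric, taken from \cite{AGV,JO2}, and a formula for the second normal derivative of the Einstein tensor. We need neither. We derive one identity \eqref{key} on a whole collar of $M$, whose right-hand side contains no normal derivatives, and differentiate it once.
\item In \cite[Sections 6--7]{J}, the divergence terms are transformed back to $g$ and then simplified through the divergence of the Weyl tensor and the trace-free Codazzi equation. Here they come from the tangential part of the contracted Bianchi identity, in the single formula \eqref{div}.
\item In \cite[Sections 5 and 8]{J}, the return to $g$ uses the second-order expansion of $\omega$ and the conformal transformation law of $(\lo,\bar{\nabla}_0(\bar{\Rho}))$. We never compute $\omega$. Instead we check that $\Omega$ and $\Theta$ are unchanged by every conformal factor which equals $1$ on $M$ (Lemma \ref{invariance}).
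\end{itemize}

Several of the tools occur in earlier work. The Riccati equation and the normal part of the Bianchi identity on parallel hypersurfaces are used in \cite{JO2,J}. The restriction of \eqref{key} to $M$ is the known formula for $\bar{\J}'$ behind the third-order operator \cite{CMY,J}. Its precursor \eqref{first} extends an identity familiar for Poincar\'e-Einstein metrics; see \cite{A}. The Fialkow and Cotton tensors are used to express ${\bf Q}_4$ in \cite{BGW}, and the passage from $\bar{\nabla}_0(\bar{\Rho})$ to the Cotton tensor appears, for another purpose, in the appendix of \cite{J}. None of these results is assumed here. Apart from the definition of ${\bf P}_4$ and ${\bf Q}_4$, the proof uses only classical identities of Riemannian and conformal geometry.

Section \ref{notation} lists the Riemannian identities. Section \ref{gauge} recalls the definitions and reduces Theorem \ref{compact} to geodesic compactifications. Section \ref{solution} expands the eigenfunctions, and Section \ref{second} determines $\bar{\J}''$ and proves Theorem \ref{compact}. In Section \ref{final}, we deduce Theorem \ref{main} and observe that for $n=3$ the quantity $\RR/12$ is the singular Yamabe obstruction.

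\section{Notation and basic identities}\label{notation}

In this section, $n \ge 3$ and $g$ is arbitrary. All statements are local, and the formulas of Section \ref{results} do not depend on the sign of the normal. So we regard $M$ as the boundary of $X$ and write $g = dr^2 + h_r$, where $r$ is the distance from $M$ and $\partial_0 = \partial_r$. Our sign convention is $\bar{R}_{abcd} = g([\bar{\nabla}_a,\bar{\nabla}_b]\partial_c,\partial_d)$, so that
$$
   \bar{R}_{abcd} = \overline{W}_{abcd} + \bar{\Rho}_{ad} g_{bc} + \bar{\Rho}_{bc} g_{ad}
   - \bar{\Rho}_{ac} g_{bd} - \bar{\Rho}_{bd} g_{ac}, \qquad \overline{\Ric} = (n-1) \bar{\Rho} + \bar{\J} g.
$$

On each level set of $r$, we consider the tensors $L = \frac{1}{2} \partial_r h_r$ and $\W_{ij} = \overline{W}_{0ij0}$, and the components
$$
   p = \bar{\Rho}_{00}, \qquad \alpha_i = \bar{\Rho}_{i0}, \qquad \beta_{ij} = \bar{\Rho}_{ij}
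$$
of the Schouten tensor. Thus $\bar{\J} = p + \tr(\beta)$ and $\bar{R}_{0ij0} = (\W + \beta + p h_r)_{ij}$. The operators $d$, $\nabla$, $\delta_r$ and $\Delta_r$ act along the level sets. We use $h_r$ to identify $1$-forms with vector fields and bilinear forms with endomorphisms.

A prime denotes the \emph{covariant} derivative $\bar{\nabla}_0$. Since $\bar{\nabla}_0 \partial_0 = 0$, it commutes with contractions and with taking normal and tangential components. In particular, $\beta'_{ij} = \bar{\nabla}_0(\bar{\Rho})_{ij}$ and $\W'_{ij} = \bar{\nabla}_0(\overline{W})_{0ij0}$.

The relations $\bar{\nabla}_i \partial_j = \nabla_i \partial_j - L_{ij} \partial_0$ and $\bar{\nabla}_i \partial_0 = L_i^k \partial_k$ give
\begin{equation}\label{tangential}
   \bar{\nabla}_i(\bar{\Rho})_{j0} = \nabla_i \alpha_j + p L_{ij} - L_i^k \beta_{jk}, \qquad
   \bar{\nabla}_i(\bar{\Rho})_{jk} = \nabla_i \beta_{jk} + L_{ij} \alpha_k + L_{ik} \alpha_j.
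\end{equation}
Hence the Riccati equation and the two components of the contracted Bianchi identity $\bar{\nabla}^a(\bar{\Rho})_{ab} = \bar{\nabla}_b \bar{\J}$ read
\begin{align}
   L' & = - L^2 - \W - \beta - p h_r, \label{Riccati} \\
   p' & = \bar{\J}' - \delta_r(\alpha) + (L,\beta) - p \tr(L), \label{B-normal} \\
   \alpha' & = d\bar{\J} - \delta_r(\beta) - L\alpha - \tr(L) \alpha. \label{B-tangential}
\end{align}
On $M$, the contracted Codazzi and Gauss equations take the form
\begin{equation}\label{GC}
   \alpha = \tfrac{1}{n-1} \delta(\lo) - dH, \qquad \beta = \Rho + \JF - H \lo - \tfrac{1}{2} H^2 h.
\end{equation}
The first relation is $\overline{\Ric}_{0i} = (\delta(L) - n\, dH)_i$. For the second, we write the Gauss equation $\overline{\Ric}_{ij} - \bar{R}_{0ij0} = (\Ric + L^2 - nHL)_{ij}$ as
$$
   (n-2)(\beta - \Rho) + \tr(\beta - \Rho) h = \lo^2 + \W - (n-2) H \lo - (n-1) H^2 h.
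$$
Its trace gives $\tr(\beta - \Rho) = \kappa - \frac{n}{2} H^2$, and solving for $\beta$ gives \eqref{GC}.

Finally, let $v = dvol_{h_r}/dvol_h$, so that $(\log v)' = \tr(L)$. A tangential vector field $Y$ may be viewed as a family of vector fields on $(M,h)$ with parameter $r$. Then
\begin{equation}\label{family}
   \delta_r(Y) = \delta(Y) + Y(\log v) \quad \mbox{and} \quad \partial_r Y = [\partial_0,Y] = Y' - LY.
\end{equation}

\section{The operator ${\bf P}_4$ and the geodesic compactification}\label{gauge}

We recall the definitions. By \cite{ACF,GW1}, $M$ has a smooth defining function $\sigma$ such that $g_+ = \sigma^{-2} g$ satisfies
\begin{equation}\label{SY}
   \scal(g_+) = -n(n+1) (1 + \sigma^{n+1} B)
\end{equation}
with a smooth function $B$. The restriction $\B_n = B|_M$ is the singular Yamabe obstruction. Condition \eqref{SY} forces $|d\sigma|_g = 1$ on $M$. Hence, by \cite[Lemma 5.2]{GL}, near $M$ there is a unique smooth $\omega$ with $\omega|_M = 0$ such that $\hat{r} = e^\omega \sigma$ is the distance from $M$ for the metric $\hat{g} = e^{2\omega} g = \hat{r}^2 g_+$. This metric is the geodesic compactification of $g_+$.

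Let $n \ge 4$ and $f \in C^\infty(M)$. For generic $\lambda$, the equation $(\Delta_{g_+} + \lambda(n-\lambda)) u = 0$ has a unique formal solution
$$
   u = \sum_{j \ge 0} \hat{r}^{\lambda+j} \T_j(\lambda)(f), \qquad \T_0(\lambda)(f) = f,
$$
in the normal coordinates of $\hat{g}$. With $D(\lambda) \st 16 (n-2\lambda-4) \T_4(\lambda)$, one defines
\begin{equation}\label{PQ-def}
   {\bf P}_4 = \lim_{\lambda \to \frac{n}{2}-2} D(\lambda) \quad \mbox{and} \quad
   {\bf Q}_4 = \lim_{\lambda \to \frac{n}{2}-2} \lambda^{-1} D(\lambda)(1).
\end{equation}
Thus ${\bf P}_4$ is the residue of $\T_4(\lambda)$ at $\frac{n}{2}-2$, normalized to have leading term $\Delta^2$. This is also the starting point of \cite[Section 3]{J}; for its equivalence with the other constructions, see \cite{JO1}. For $n > 4$, \eqref{PQ-def} says that ${\bf P}_4(1) = (\frac{n}{2}-2) {\bf Q}_4$. For $n=4$, it defines the critical $Q$-curvature as in \cite{GZ}. This agrees with continuation in the dimension, since the formula that we prove for all $n \ge 4$ has coefficients rational in $n$.

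The next lemma allows us to replace $g$ by $\hat{g}$.

\begin{lem}\label{invariance} Let $n \ge 3$, and let $\omega$ be any smooth function with $\omega|_M = 0$. Then the quantities $h$, $\lo$, $\W$, $\Omega$ and $\Theta$ on $M$ are the same for $g$ and for $e^{2\omega} g$. Hence so are $\kappa$, $\JF$ and $\RR$.
\end{lem}

\begin{proof} Both metrics have the same $h$ and the same unit normal, and $\grad(\omega) = \omega' \partial_0$ along $M$. Their Levi-Civita connections differ by the symmetric tensor
$$
   (Y,Z) \mapsto Y(\omega) Z + Z(\omega) Y - g(Y,Z) \grad(\omega).
$$
Along $M$, it sends $(\partial_0,Z)$ to $\omega' Z$ for every vector $Z$. So $\lo$ is unchanged, and $H$ becomes $H + \omega'$. The Weyl tensor, with four lower indices, is multiplied by $e^{2\omega}$. So $\W$ is unchanged, and $\bar{\nabla}_0(\overline{W})$ becomes $\bar{\nabla}_0(\overline{W}) + (2-4) \omega' \overline{W}$. This proves the invariance of $\Omega$.

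By its classical transformation law, the Cotton tensor $\bar{C}_{abc} = \bar{\nabla}_c(\bar{\Rho})_{ab} - \bar{\nabla}_b(\bar{\Rho})_{ac}$ becomes $\bar{C}_{abc} + \bar{\nabla}^d(\omega) \overline{W}_{dabc}$. Thus $\bar{C}_{ij0}$ becomes $\bar{C}_{ij0} + \omega' \W_{ij}$, and $\bar{C}_{ij0} - H \W_{ij}$ is unchanged. By \eqref{tangential},
$$
   \lo^{ij} \bar{C}_{ij0} = (\lo,\beta') - (\lo,\nabla \alpha) - p |\lo|^2 + (\lo^2 + H\lo, \beta).
$$
We insert \eqref{GC} and use $(\lo,\lo^2 + \W) = (n-2)(\lo,\JF)$. The result is
$$
   \lo^{ij} (\bar{C}_{ij0} - H\W_{ij})
   = \Theta + 2\kappa |\lo|^2 - \tfrac{1}{n-1} (\lo,\nabla \delta(\lo)) + (\lo^2,\Rho + \JF).
$$
The last three terms depend only on $h$, $\lo$ and $\W$. Therefore $\Theta$ is unchanged.
\end{proof}

The metrics $g$ and $\hat{g}$, with the respective defining functions $\sigma$ and $\hat{r}$, lead to the same $g_+$ and $\hat{r}$. So they have the same ${\bf P}_4$, ${\bf Q}_4$ and $\B_n$. By Lemma \ref{invariance}, it suffices to prove Theorem \ref{compact} for $\hat{g}$. \emph{In Sections \ref{solution} and \ref{second}, we therefore assume that $g = dr^2 + h_r$ and $g_+ = r^{-2} g$.}

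In this situation $\Delta_g(r) = \tr(L)$, and the transformation law of scalar curvature gives $\scal(g_+) = -n(n+1) + 2nr (\tr(L) + r \bar{\J})$. Thus \eqref{SY} becomes
\begin{equation}\label{trace}
   \tr(L) = - r \bar{\J} - \tfrac{n+1}{2} r^n B.
\end{equation}
In particular, $H=0$ on $M$ and
\begin{equation}\label{volume}
   \log v = - \tfrac{1}{2} r^2 \bar{\J} + O(r^3).
\end{equation}

\section{The solution operator $\T_4(\lambda)$}\label{solution}

\begin{prop}\label{reduction} Let $n \ge 4$. With all coefficients evaluated on $M$,
\begin{align*}
   {\bf P}_4 & = \Delta^2 + \delta \left(8 \lo^2 - 4 L' - (n-2) \bar{\J} h\right) d
   + \left(\tfrac{n}{2}-2\right) {\bf Q}_4, \\
   {\bf Q}_4 & = \tfrac{n}{2} \bar{\J}^2 - \Delta(\bar{\J}) - 2 \bar{\J}''.
\end{align*}
\end{prop}

\begin{proof} We have $\Delta_{g_+} = r^2 \partial_r^2 + (1-n) r \partial_r + r^2 \tr(L) \partial_r + r^2 \Delta_r$. By \eqref{trace}, the operator $\Delta_{g_+} + \lambda(n-\lambda)$ maps $r^{\lambda+j} f$ to
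$$
   -j(n-2\lambda-j) r^{\lambda+j} f + r^{\lambda+j+2} (\Delta_r - (\lambda+j) \bar{\J}) f + O(r^{\lambda+j+5}).
$$
Comparing powers of $r$ gives $\T_1(\lambda) = 0$, $2(n-2\lambda-2) \T_2(\lambda) = \Delta - \lambda \bar{\J}$ and
$$
   D(\lambda) = \tfrac{2}{n-2\lambda-2} (\Delta - (\lambda+2) \bar{\J}) (\Delta - \lambda \bar{\J})
   + 2\, \partial_r^2|_0 \Delta_r - 2 \lambda \bar{\J}''.
$$
Applying this operator to $1$ proves the formula for ${\bf Q}_4$.

The $h_r$-gradient $Y$ of $f \in C^\infty(M)$ satisfies $\partial_r Y = -2LY$. By \eqref{family}, this implies $Y' = -LY$ and $\partial_r^2 Y = (4L^2 - 2L')Y$. Since $\Delta_r f = \delta(Y) + Y(\log v)$, \eqref{volume} gives
$$
   \partial_r^2|_0 \Delta_r f = \delta((4\lo^2 - 2L') df) - (d\bar{\J},df).
$$
At $\lambda = \frac{n}{2}-2$, we therefore obtain
$$
   {\bf P}_4(f) - f\, {\bf P}_4(1)
   = \Delta^2 f + \delta((8\lo^2 - 4L') df) - (n-2) \left(\bar{\J} \Delta f + (d\bar{\J},df)\right).
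$$
The last bracket is $\delta(\bar{\J} df)$.
\end{proof}

\section{An identity on the collar and the proof of Theorem \ref{compact}}\label{second}

It remains to find $\bar{\J}$, $L'$ and $\bar{\J}''$ on $M$. All three come from the following lemma.

\begin{lem}\label{collar} Let $n \ge 4$. Near $M$,
\begin{equation}\label{first}
   r \bar{\J}' = |L|^2 + (n-1) p + O(r^3)
\end{equation}
and
\begin{equation}\label{key}
\begin{split}
   (n-2) \bar{\J}' - r \bar{\J}'' & = (n-1) \delta_r(\alpha) + 2 \tr(L^3) + 2 (L,\W) \\
   & \quad - (n-3) (L,\beta) + (n+1) p \tr(L) + O(r^2).
\end{split}
\end{equation}
\end{lem}

\begin{proof} The trace of \eqref{Riccati} is $\tr(L)' = -|L|^2 - \bar{\J} - (n-1) p$, while \eqref{trace} gives $\tr(L)' = -\bar{\J} - r \bar{\J}' + O(r^3)$. This proves \eqref{first}. The derivative of \eqref{first} is
$$
   \bar{\J}' + r \bar{\J}'' = 2 (L,L') + (n-1) p' + O(r^2).
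$$
Substituting \eqref{Riccati} for $L'$ and \eqref{B-normal} for $p'$ gives \eqref{key}.
\end{proof}

At $r=0$, \eqref{first} says that $p = -2\kappa$. Since $H=0$, \eqref{GC} and \eqref{Riccati} now give the boundary values
\begin{equation}\label{boundary}
   \alpha = \tfrac{1}{n-1} \delta(\lo), \qquad \beta = \Rho + \JF, \qquad \bar{\J} = \J - \kappa, \qquad
   L' = \kappa h - \Rho - (n-1) \JF.
\end{equation}
Moreover, $\Omega$ and $\Theta$ reduce to $\Omega = (\lo,\W')$ and $\Theta = (\lo,\beta')$.

\begin{prop}\label{J2} Let $n \ge 4$. On $M$,
\begin{equation}\label{J2-formula}
   (n-3) \bar{\J}'' = (n-3) (|\Rho|^2 - \Theta) - \RR.
\end{equation}
\end{prop}

\begin{proof} We differentiate \eqref{key} at $r=0$. Since $\tr(L) = 0$ and $\tr(L') = \kappa - \J$ there, we get
\begin{equation}\label{derivative}
\begin{split}
   (n-3) \bar{\J}'' & = (n-1) (\delta_r(\alpha))' + 2 \Omega - (n-3) \Theta \\
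   & \quad + (L', 6\lo^2 + 2\W - (n-3)\beta) + 2(n+1) \kappa (\J - \kappa).
\end{split}
\end{equation}
By \eqref{family} and \eqref{volume}, $(\delta_r(\alpha))' = \delta(\alpha' - L\alpha)$ on $M$. Hence \eqref{B-tangential}, \eqref{boundary} and $\delta(\Rho) = d\J$ yield
\begin{equation}\label{div}
   (\delta_r(\alpha))' = \delta \left(d\bar{\J} - \delta(\beta) - 2 \lo \alpha\right)
   = - \Delta(\kappa) - \delta\delta(\JF) - \tfrac{2}{n-1} \delta(\lo \delta(\lo)).
\end{equation}
The second line of \eqref{derivative} is algebraic. By \eqref{F-def} and \eqref{boundary}, we have $6\lo^2 + 2\W - (n-3)\beta = A + 2\kappa h$, where
$$
   A = 4\lo^2 + (n-1) \JF - (n-3) \Rho \quad \mbox{and} \quad \tr(A) = 9(n-1) \kappa - (n-3) \J.
$$
So that line equals
\begin{align*}
   & - (\Rho + (n-1)\JF, A) + \kappa \tr(A) + 2n \kappa (\J - \kappa) \\
   & \qquad = (n-3) |\Rho|^2 + (n-1)(n-4) (\Rho,\JF) - (n-1)^2 |\JF|^2 \\
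   & \qquad \quad - 4 (\lo^2, \Rho + (n-1)\JF) + (n+3) \J \kappa + (7n-9) \kappa^2.
\end{align*}
Inserting this and \eqref{div} into \eqref{derivative} proves \eqref{J2-formula}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}] We insert \eqref{boundary} and \eqref{J2-formula} into Proposition \ref{reduction}. The tensor in the second-order part of ${\bf P}_4$ becomes
$$
   4\Rho - (n-2) \J h + 8 \lo^2 + 4(n-1) \JF + (n-6) \kappa h,
$$
and
$$
   {\bf Q}_4 = \tfrac{n}{2} (\J - \kappa)^2 - \Delta(\J - \kappa) - 2 |\Rho|^2 + 2 \Theta + \tfrac{2}{n-3} \RR.
$$
These are \eqref{P-compact} and \eqref{Q-compact} for the geodesic compactification. By Section \ref{gauge}, they hold for every metric $g$.
\end{proof}

\section{Proof of Theorem \ref{main}. The singular Yamabe obstruction $\B_3$}\label{final}

\begin{proof}[Proof of Theorem \ref{main}] Let $a = \frac{n-1}{n-2}$, so that $(n-1)\JF = a(\lo^2 + \W - \kappa h)$. The tensor in \eqref{P-compact} is
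$$
   (8+4a) \lo^2 + (n-6-4a) \kappa h + 4a \W
   = 4 \tfrac{3n-5}{n-2} \lo^2 + \tfrac{n^2-12n+16}{n-2} \kappa h + \tfrac{4(n-1)}{n-2} \W.
$$
This gives the formula for ${\bf P}_4$. Next, $\tr(\W) = 0$ and $\tr(\lo^2) = 2(n-1)\kappa$ imply
\begin{align*}
   (n-1) (\delta\delta(\JF) + \Delta(\kappa)) & = a \left(\delta\delta(\W + \lo^2) + (n-3) \Delta(\kappa)\right), \\
   (n-1)^2 |\JF|^2 & = a^2 \left(|\W|^2 + 2(\lo^2,\W) + \tr(\lo^4) - (3n-4) \kappa^2\right), \\
   (n-1) (\Rho,\JF) & = a \left((\Rho,\W) + (\lo^2,\Rho) - \J \kappa\right), \\
   (n-1) (\lo^2,\JF) & = a \left((\lo^2,\W) + \tr(\lo^4) - 2(n-1) \kappa^2\right).
\end{align*}
Therefore
\begin{align*}
   \RR & = a\, \delta\delta(\W + \lo^2) + 2 \delta(\lo \delta(\lo)) + (n-3) a \Delta(\kappa)
   - 2 \lo^{ij} \bar{\nabla}_0(\overline{W})_{0ij0} \\
   & \quad + a^2 |\W|^2 - (n-4) a (\Rho,\W) + \tfrac{2(3n-5)(n-1)}{(n-2)^2} (\lo^2,\W) - 4 H (\lo,\W) \\
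   & \quad - \tfrac{n^2-9n+12}{n-2} (\lo^2,\Rho) - \tfrac{6n-10}{n-2} \J \kappa
   + \tfrac{5n^2-14n+9}{(n-2)^2} \tr(\lo^4) - c \kappa^2,
\end{align*}
where
$$
   c = (3n-4) a^2 + 8(n-1) a + 7n - 9 = \tfrac{18n^3 - 79n^2 + 115n - 56}{(n-2)^2}.
$$
Likewise,
\begin{align*}
   2\Theta & = 2 \lo^{ij} \bar{\nabla}_0(\bar{\Rho})_{ij} + 2 (\lo,\Hess(H)) + 2H(\lo,\Rho)
   - 2 |\lo|^2 \bar{\Rho}_{00} - 3 H^2 |\lo|^2 \\
   & \quad - \tfrac{2(n-3)}{n-2} H \left(\tr(\lo^3) + (\lo,\W)\right) - 8(n-1) \kappa^2.
\end{align*}
Only four terms occur in more than one summand of \eqref{Q-compact}. Their total coefficients are
\begin{align*}
   \Delta(\kappa): & \quad 1 + 2a = \tfrac{3n-4}{n-2}, \\
   H(\lo,\W): & \quad - \tfrac{2(n-3)}{n-2} - \tfrac{8}{n-3} = - \tfrac{2(n-1)^2}{(n-3)(n-2)}, \\
   \J \kappa: & \quad - n - \tfrac{12n-20}{(n-3)(n-2)} = - \tfrac{n^3-5n^2+18n-20}{(n-3)(n-2)}, \\
   \kappa^2: & \quad \tfrac{n}{2} - 8(n-1) - \tfrac{2c}{n-3} = - \tfrac{15n^4-49n^3+36n^2+24n-32}{2(n-3)(n-2)^2}.
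\end{align*}
With $\kappa = \frac{1}{2(n-1)} |\lo|^2$, these give the corresponding terms of Theorem \ref{main}. Every other term of ${\bf Q}_4 - Q_4$ is read off directly from $2\Theta$ or from $\frac{2}{n-3} \RR$.
\end{proof}

The same calculation explains the pole at $n=3$. Formulas for $\B_3$ were derived in \cite{GGHW,JO2}, and $24\B_3$ is known to be the formal residue of ${\bf Q}_4$ at $n=3$ \cite{JO1,J}. In our notation, this reads as follows.

\begin{cor}\label{B3} If $n=3$, then $12 \B_3 = \RR$.
\end{cor}

\begin{proof} By Section \ref{gauge}, we may assume that $g_+ = r^{-2} g$. Now the last term $-2r^3 B$ in \eqref{trace} has to be kept. It adds $6 r^2 \B_3$ to the left-hand side of \eqref{first} and $-12 r \B_3$ to the left-hand side of \eqref{key}, and it does not affect \eqref{boundary}. So the proof of Proposition \ref{J2} gives \eqref{J2-formula} with the additional term $-12 \B_3$ on the left. For $n=3$, this is the assertion.
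\end{proof}

\end{document}
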